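\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{hypo}[theorem]{Hypothesis}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\D}{\mathbb D}
\newcommand{\cC}{\mathcal C}
\newcommand{\cM}{\mathcal M}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\ind}{\mathbf 1}
\newcommand{\br}{\mathbf r}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator*{\esssup}{ess\,sup}

\title{Optimal rates and instability\\ in the simulation of BSDEs by Wiener chaos expansion}
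\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We bound the error of the algorithm of Briand and Labart for a Lipschitz generator and a square integrable terminal condition. The rates in the number of chaos and in the time step are optimal. The constants do not depend on the parameters, except for one factor which is exponential in the number of Picard's iterations. We show that this factor cannot be removed, even for smooth data, and that it disappears when the forward formula is restarted at a fixed number of dates. We also treat the case where all the iterations use the same Monte Carlo sample.
\end{abstract}

\noindent\emph{MSC:} 60H10, 60H35, 65C05, 60H07.\\
\emph{Keywords:} backward stochastic differential equation, Wiener chaos expansion, stability.

\section{Introduction}
This paper deals with the numerical solution of the backward stochastic differential equation (BSDE)
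\begin{equation}\label{bsde}
Y_t=\xi+\int_t^Tf(s,Y_s,Z_s)\,ds-\int_t^TZ_s\cdot dB_s,\qquad 0\le t\le T.
\end{equation}
Here $B$ is a Brownian motion in $\R^d$, $\xi$ is a real square integrable functional of its path, and $f$ is deterministic and Lipschitz in $(y,z)$. Pardoux and Peng \cite{PP} proved that there is a unique adapted square integrable solution.

The backward Euler scheme for \eqref{bsde} has order $1/2$. This is due to Zhang \cite{Z} and to Bouchard and Touzi \cite{BT}, and to Hu, Nualart and Song \cite{HNS} for Malliavin differentiable data. Bender and Denk \cite{BD} proposed a forward scheme based on Picard's iterations, with regressions at every date. Briand and Labart \cite{BL} replaced these regressions by a single chaos expansion per iteration. With $q$ iterations, $p$ chaos, $N$ time steps and $M$ samples, their Theorem~4.6 bounds the mean square error by
\begin{equation}\label{old}
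\frac{A_0}{2^q}+\frac{A_1(q,k)}{(p+1)^k}+A_2(q,p)\Big(\frac TN\Big)^{2\beta\wedge1}+\frac{A_3(q,p,N)}M,\qquad k\le p.
\end{equation}
It requires $p+q$ Malliavin derivatives of $\xi$, with all moments and $\beta$-H\"older in time, and a bounded $f$ with $p+q-1$ bounded derivatives. Convergence follows for infinitely smooth data when $M$, $N$, $p$ and $q$ tend to infinity in this order. Geiss and Labart \cite{GL} extended the method to jumps.

Two recent papers use chaos expansions in other schemes. Diaz-Lozano and Di Nunno \cite{DD} implement the Euler scheme in this way. They allow random generators, and they obtain a constant independent of the parameters under Malliavin regularity of fixed order. Wang, Wang and Zhang \cite{WWZ} prove that the finite transposition method converges for $\xi\in L^2$, and they give rates under additional regularity. For the exact Picard's iterations, the sharp rate was found by Hutzenthaler, Kruse and Nguyen \cite{HKN}.

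Let us describe our results. We cut $[0,T]$ into $J$ equal blocks and compute one chaos expansion per block and per iteration, so that $J=1$ is the algorithm of \cite{BL}. We prove that the mean square error is at most
\begin{equation}\label{new}
\frac{C^q}{q!}+C\lambda^q\bigg(\frac1{p+1}\sum_{n=0}^p\|\xi-\cC_n\xi\|_2^2+\|\xi-\cC^N\xi\|_2^2+\frac1N+\text{Monte Carlo term}\bigg),
\end{equation}
where $\cC_n$ is the projection on the chaos of order at most $n$ and $\cC^N$ is the conditional expectation given the values of $B$ on the grid. The constants $C$ and $\lambda$ do not depend on $q,p,N,M$.
\begin{itemize}
\item The bound \eqref{new} requires no derivative of $\xi$ or $f$, and it involves only the data.
\item The rate $p^{-k}$ requires $k$ derivatives, instead of $p+q$.
\item If the first Malliavin derivative of $\xi$ is $\beta$-H\"older in time, $\beta\le1$, the terms in $N$ become $N^{-2\beta}$. Thus the truncation of the basis has order up to $1$, instead of $1/2$, for a generator which is only Lipschitz.
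\item We have $\lambda=1$ as soon as $J$ exceeds a number which depends only on $T$ and on the Lipschitz constant.
\end{itemize}
One would like to have $\lambda=1$ for the original algorithm as well; uniformity in $q$ is asserted for small $T$ in \cite[Remark~4.12]{BL}. We show that this is false in general. For smooth data the truncation error vanishes when $q=O(\log p)$, and this range cannot be enlarged. In particular the iterated limit of \cite{BL} is not a joint limit.

Section~\ref{s2} fixes the notation and gives an a priori estimate. The algorithm is defined in Section~\ref{s3} and its error is bounded in Section~\ref{s4}. Section~\ref{s5} contains the lower bounds and the unstable example. Two technical proofs are given in the Appendix.

\section{Preliminaries}\label{s2}
\subsection{Definitions and notation}
The following hypothesis is in force throughout.
\begin{hypo}
We have $\xi\in L^2(\cF_T)$. The map $f:[0,T]\times\R^{1+d}\to\R$ is measurable, $f(\cdot,0)\in L^2(0,T)$, and $|f(t,\theta)-f(t,\theta')|\le L|\theta-\theta'|$.
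\end{hypo}
\begin{itemize}
\item $(\cF_t)$ is the augmented filtration of $B$, $\E_t=\E(\cdot\,|\cF_t)$, and $\|\cdot\|_m$ is the norm of $L^m(\PP)$.
\item For $\Theta=(Y,Z)$ and an interval $I$, we set $[\Theta]_I^2=\sup_{t\in I}|Y_t|^2+\int_I|Z_t|^2dt$ and $[\Theta]=[\Theta]_{[0,T]}$. Note that $\int_I|\Theta_t|^2dt\le(1+|I|)[\Theta]_I^2$.
\item If $X=\E X+\int_0^Tz_t(X)\cdot dB_t$, then $\cM_t(X)=(\E_tX,z_t(X))$. The Doob and Burkholder inequalities give $\|[\cM(X)]\|_m\le k_m\|X\|_m$ for $m\ge2$, with $k_2=\sqrt5$.
\item $\cB(\eta,g)$ is the solution of the BSDE with terminal value $\eta$ whose driver is a given adapted process $g$. For every $u$,
\begin{equation}\label{restart}
\cB_t(\eta,g)=\cM_t\Big(\eta+\int_u^Tg_s\,ds\Big)-\Big(\int_u^tg_s\,ds,\,0\Big),\qquad t\in[u,T].
\end{equation}
\item $D$ and $\D^{k,2}$ are the Malliavin derivative and Sobolev spaces \cite{N}. We write $D_\br=D_{r_1}\cdots D_{r_l}$ for $\br\in[0,T]^l$. When $d>1$, formulas involving $D$ are read componentwise.
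\item $C$ is a constant which may change from line to line. It never depends on $q,p,N,M$, nor on the number $R$ of quadrature nodes introduced below.
\end{itemize}

\subsection{Wiener chaos expansion}
Let $h=T/N$, $t_i=ih$ and $G_i=(B_{t_i}-B_{t_{i-1}})/\sqrt h$. Let $\cC_p$ be the orthogonal projection on the chaos of order at most $p$, and let $\cC^N=\E(\cdot\,|G_1,\dots,G_N)$. These projections commute, and each tends strongly to the identity. Their product $\cC_p^N$ is the projection on the space $\cP$ of polynomials of degree at most $p$ in $G_1,\dots,G_N$. This space has dimension
\[
K=\binom{dN+p}{p},
\]
and the normalized products of Hermite polynomials form an orthonormal basis $(\Phi_n)$ of it. We use the following standard facts:
\begin{gather}
\|X-\cC_pX\|_2^2\le\frac1{p+1}\int_0^T\|D_rX\|_2^2\,dr,\qquad \|X-\cC_pX\|_2^2\le C_k\,p^{-k}\|X\|^2_{\D^{k,2}},\label{tail}\\
\|X-\cC^NX\|_2^2\le\sum_{i=1}^N\int_{t_{i-1}}^{t_i}\|D_rX-\Psi_i\|_2^2\,dr\quad\text{for all }\Psi_1,\dots,\Psi_N\in L^2,\label{poinc}\\
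\|X\|_m\le(m-1)^{p/2}\|X\|_2\quad\text{if }X=\cC_pX\text{ and }m\ge2.\label{hyper}
\end{gather}
Inequality \eqref{hyper} is hypercontractivity. To get \eqref{poinc}, which is also used in \cite{DD}, complete the step functions of the grid to an orthonormal basis and expand $X$ in Hermite products. Each product occurring in $X-\cC^NX$ involves one of the added functions. Hence $\|X-\cC^NX\|_2$ is at most the distance from $DX$ to the step processes.

The process $\cM(\Phi_n)$ is explicit \cite[Propositions 2.7 and B.1]{BL}. If $G_i$ is the last increment occurring in $\Phi_n$, and if it occurs with degree $n_i$, then $z(\Phi_n)$ vanishes outside $(t_{i-1},t_i]$, and $\|\E_t\Phi_n\|_2^2=((t-t_{i-1})/h)^{n_i}$ on this interval. Differentiating in $t$ gives
\begin{equation}\label{zphi}
\|z_t(\Phi_n)\|_2^2\le\frac ph\,\ind_{(t_{i-1},t_i]}(t).
\end{equation}

\subsection{An a priori estimate}
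For nonnegative numbers indexed by $0\le j<J$, exchanging the sums shows that
\begin{equation}\label{tri}
e'_j\le\gamma\sum_{i\ge j}e_i+s\ \text{ for all }j\quad\Longrightarrow\quad\sum_j2^je'_j\le2\gamma\sum_j2^je_j+2^Js.
\end{equation}
\begin{lemma}\label{apriori}
Let $m\ge2$ and $u\in[0,T]$. Suppose that, on $[u,T]$, $U^0=0$ and $U^{q+1}=\cB(\eta,g^q)$ with $|g^q|\le L|U^q|+\phi^q$, $\phi^q\ge0$. Then
\[
\sup_q\big\|[U^q]_{[u,T]}\big\|_m\le C(m,L,T)\Big(\|\eta\|_m+\sup_q\Big\|\int_u^T\phi^q_s\,ds\Big\|_m\Big).
\]
\end{lemma}
\begin{proof}
Call $s$ the quantity in parentheses. Cut $[u,T]$ into a fixed number of intervals $I_j$ of length $\tau$, so small that $(k_m+1)L\sqrt{\tau(1+\tau)}\le1/4$. Put $e_j^q=\|[U^q]_{I_j}\|_m$. Formula \eqref{restart}, applied at the left end of $I_j$, gives $e_j^{q+1}\le\frac14\sum_{i\ge j}e_i^q+(k_m+1)s$. We conclude by \eqref{tri} and induction on $q$.
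\end{proof}

\section{Description of the algorithm}\label{s3}
\subsection{Approximation procedure}
Let $\Theta=(Y,Z)$ solve \eqref{bsde}. Picard's iterations are defined by $\Theta^0=0$ and
\[
g^q_t=f(t,\Theta^q_t),\qquad\Theta^{q+1}=\cB(\xi,g^q),\qquad F_u^q=\xi+\int_u^Tg_s^q\,ds.
\]
Fix $J\ge1$. Let $\tau=T/J$, $T_j=j\tau$ and $I_j=(T_j,T_{j+1}]$ for $0\le j<J$, with the point $0$ added to $I_0$. By \eqref{restart},
\begin{equation}\label{exact}
\Theta_t^{q+1}=\cM_t(F^q_{T_j})-\Big(\int_{T_j}^tg^q_s\,ds,\,0\Big),\qquad t\in I_j.
\end{equation}
The algorithm replaces $F^q_{T_j}$ by an estimate of its projection on $\cP$. We assume that $q,p\ge1$ and that $J$ divides $N$. The choice $J=N$ is close to \cite{BD} and is set aside in \cite{BL} because of its cost. Here $J$ stays fixed, so the cost has the same order as for $J=1$. Blocks are used in \cite{BM} to reduce the complexity of dynamic programming.

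\subsection{Implementation}
Time integrals are computed with a measure $\nu$. In the case denoted by $R=\infty$, $\nu$ is the Lebesgue measure. Otherwise $R$ is a multiple of $N$ and we use stratified quadrature \cite{H}: the measure $\nu$ gives mass $T/R$ to one uniform point in each interval $((i-1)T/R,iT/R]$. These points are independent of each other and of $B$. In both cases $\E\nu$ is the Lebesgue measure and $\nu((t_{i-1},t_i])=h$.

Given $M$ independent copies $(B^m,\nu^m)$ of $(B,\nu)$ and a function $X$ of $(B,\nu)$, set
\[
\cC_p^{N,M}X=\sum_n\Big(\frac1M\sum_{m=1}^MX(B^m,\nu^m)\Phi_n(B^m)\Big)\Phi_n .
\]
As in \cite{BL}, we suppose that $\xi$ can be simulated. The scheme starts from $\widehat\Theta^0=0$ and reads
\begin{equation}\label{scheme}
\begin{gathered}
\widehat g^{\,q}_t=f(t,\widehat\Theta_t^q),\qquad\widehat F_j^q=\xi+\int_{(T_j,T]}\widehat g^{\,q}d\nu,\qquad P_j^q=\cC_p^{N,M}\widehat F_j^q,\\
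\widehat\Theta^{q+1}_t=\cM_t(P_j^q)-\Big(\int_{(T_j,t]}\widehat g^{\,q}d\nu,\,0\Big),\qquad t\in I_j.
\end{gathered}
\end{equation}
We speak of \emph{independent samples} if new copies are drawn at each iteration, and of a \emph{single sample} if the same copies are always used. Theorem~4.6 of \cite{BL} concerns $J=1$, $R=\infty$ and independent samples. The experiments of \cite{BL} use a single sample, with Riemann sums in place of $\nu$.

The samples are independent of $(B,\nu)$. The operators $\cM$, $\cC_p^N$ and
\[
V_{p,N}(X)=\sum_n\operatorname{Var}(X\Phi_n)
\]
act on $(B,\nu)$ with the samples frozen, whereas $\E$ and $\|\cdot\|_2$ integrate over everything. If $X$ does not depend on the samples, then
\begin{equation}\label{var}
\|\cC_p^{N,M}X-\cC_p^NX\|_2^2=V_{p,N}(X)/M.
\end{equation}

\section{Convergence results}\label{s4}
We bound the same error as in \cite{BL}, namely
\[
\cE=\cE(q,p,N,M)=\E\sup_{t\le T}|Y_t-\widehat Y_t^q|^2+\E\int_0^T|Z_t-\widehat Z^q_t|^2dt .
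\]
The next two hypotheses are optional and serve only to improve the rates.

\begin{hypo}[$\mathbf S_k$]
We have $\xi\in\D^{k,2}$ and $\esssup_{\br\in[0,T]^l}\|D_\br\xi\|_m<\infty$ for $1\le l\le k$ and all $m$. The map $f(t,\cdot)$ is $C^k$, and its derivatives of orders $1,\dots,k$ are bounded uniformly in $t$.
\end{hypo}
\begin{hypo}[$\mathbf H_\beta$]
We have $\xi\in\D^{1,2}$, and $r\mapsto D_r\xi$ is $\beta$-H\"older from $[0,T]$ to $L^2$, where $0<\beta\le1$.
\end{hypo}

We set $\ell=L\sqrt{\tau(1+\tau)}$, $\lambda=\max(1,16\ell)^2$, $\Lambda=9^pK$ and
\[
\omega_p=\frac1{p+1}\sum_{n=0}^p\|\xi-\cC_n\xi\|_2^2,\qquad\chi_N=\|\xi-\cC^N\xi\|_2^2+\frac1N .
\]

\begin{theorem}\label{main}
Use independent samples. There is a constant $C$, depending only on $T,L,d,J$ and on bounds for $\|\xi\|_2$ and $\|f(\cdot,0)\|_{L^2}$, such that for $M\ge C\Lambda$,
\begin{equation}\label{bound}
\cE\le\frac{C^q}{q!}+C\lambda^q\Big(\omega_p+\chi_N+\frac1R+\frac{V_{p,N}(\xi)+\Lambda}M\Big).
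\end{equation}
The following improvements hold, separately or together, with $C$ depending also on the bounds in the additional hypotheses.
\begin{enumerate}
\item[(i)] Under $\mathbf S_k$, $\omega_p$ can be replaced by $p^{-k}$.
\item[(ii)] Under $\mathbf H_\beta$, $\chi_N$ can be replaced by $N^{-2\beta}$.
\item[(iii)] If $f$ is bounded, $\Lambda$ can be replaced by $K$, and every $M\ge1$ is allowed.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{single}
Use a single sample, with $M\ge3$ and $M\ge K(C\log M)^{p+1}$ for a suitable $C=C(T)$. There is an event $\mathcal A$, determined by the sample and the same for all $q$, such that $\PP(\mathcal A)\ge1-2/M$ and $\E(\ind_{\mathcal A}[\Theta-\widehat\Theta^q]^2)$ is at most the right-hand side of \eqref{bound}, with $\lambda$ replaced by $\bar\lambda=\max(1,32(3+T)\ell)^2$. The replacements in {\rm(i)--(iii)} remain valid.
\end{theorem}
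Theorem~\ref{single} is proved in Section~\ref{a2}.

\begin{rem}
If $16\ell\le1$, then $\cE\to0$ when $q,p,N$ tend to infinity in any manner, provided that the Monte Carlo term tends to $0$. For any $J$, and in particular for $J=1$, let $\epsilon$ be the sum in parentheses in \eqref{bound} and let $q$ be the least integer with $q!\ge1/\epsilon$. Then $q=o(\log(1/\epsilon))$, so that $\cE\le\epsilon^{1-o(1)}$.
\end{rem}

\begin{rem}
The hypotheses of \eqref{old} imply those of (i), (ii) and (iii). They fail in the three experiments of \cite{BL}, while Theorem~\ref{main} applies to the data of all three. Indeed $V_{p,N}(\xi)\le3^pK\|\xi\|_4^2$ by \eqref{hyper}. For $\xi\in\D^{1,2}$ we have $\omega_p\le C/p$. If $\xi=\max_{t\le T}B_t$ is attained at time $\sigma$, then $D_r\xi=\ind_{r<\sigma}$, and \eqref{poinc} with $\Psi_i=\ind_{t_i<\sigma}$ gives $\chi_N\le C/N$. For the basket put, $D_r\xi$ does not depend on $r$, so the two truncations contribute $p^{-1}+N^{-2}$.
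\end{rem}

\begin{proof}[Proof of Theorem~\ref{main}]
We write $\cE\le2\E[\Theta-\Theta^q]^2+2\E[\Theta^q-\widehat\Theta^q]^2$. The first term is bounded in \eqref{picard}. Proposition~\ref{pmc} bounds the second one in terms of $\sup_{q,u}\|F_u^q-\cC_p^NF_u^q\|_2^2$. Since $\cC_p$ and $\cC^N$ commute,
\[
\|X-\cC_p^NX\|_2^2\le\|X-\cC_pX\|_2^2+\|X-\cC^NX\|_2^2,
\]
and Propositions~\ref{pchaos} and~\ref{pbasis} complete the proof.
\end{proof}
We compare the scheme directly with the exact iterates. For this reason no regularity of the approximate processes is needed.

\subsection{Picard's iterations}\label{spicard}
By \cite[Theorem 1.1]{HKN},
\begin{equation}\label{picard}
\E[\Theta-\Theta^q]^2\le C^q/q!,\qquad q\ge1.
\end{equation}
We recall the argument, which shows what $C$ depends on. Let $n_\gamma(i)=\E\int_0^Te^{\gamma t}|\Theta_t-\Theta_t^i|^2dt$. For $\gamma\ge2$, It\^o's formula gives $n_\gamma(i+1)\le2L^2\gamma^{-1}n_\gamma(i)$. Taking $\gamma=2q$ yields
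$\E[\Theta-\Theta^q]^2\le Cn_0(q-1)\le C(L^2/q)^{q-1}e^{2qT}n_0(0)$, and $q^{q-1}\ge q!$.

Lemma~\ref{apriori} gives, uniformly in $q$ and $u$,
\begin{equation}\label{lip}
\|F_u^q\|_2^2+\E\int_0^T|g_s^q|^2ds\le C,\qquad\|F_u^q(\xi)-F_u^q(\xi')\|_2\le C\|\xi-\xi'\|_2 .
\end{equation}
It also shows that $F_u^q$ is continuous in $L^2$ under uniform convergence of $L$-Lipschitz generators. In the next two subsections we may therefore mollify $f$ and assume that it is $C^1$ in $\theta$.

For $\eta\in L^2$, define $U^0(\eta)=0$ and
\[
\cG^q_t(\eta)=\nabla f(t,\Theta_t^q)\cdot U^q_t(\eta),\qquad U^{q+1}(\eta)=\cB(\eta,\cG^q(\eta)).
\]
The map $\cG^q$ is linear, and Lemma~\ref{apriori} gives
\begin{equation}\label{G}
\E\int_0^T|\cG_s^q(\eta)|^2ds\le C\|\eta\|_2^2 .
\end{equation}
If $\xi\in\D^{1,2}$, we differentiate the iterations as in \cite[Proposition 5.3]{EPQ}. By induction, $D_r\Theta_s^q=\ind_{s\ge r}U_s^q(D_r\xi)$, and therefore
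\begin{equation}\label{DF}
D_rF_u^q=D_r\xi+\int_{r\vee u}^T\cG^q_s(D_r\xi)\,ds .
\end{equation}

\subsection{Error due to the truncation of the chaos decomposition}
\begin{prop}\label{pchaos}
We have $\sup_{q,u}\|F_u^q-\cC_pF_u^q\|_2^2\le C\omega_p$. Under $\mathbf S_k$, this quantity is at most $Cp^{-k}$.
\end{prop}
The first part is a nonlinear interpolation argument in the sense of \cite{Ta}. The transfer of fractional smoothness from the data to the solution of a BSDE is studied in \cite{GY}. The second part rests on the next lemma, proved in Section~\ref{a1}.
\begin{lemma}\label{high}
Under $\mathbf S_k$, $\sup_{q,u}\|F_u^q\|_{\D^{k,2}}\le C$.
\end{lemma}
\begin{proof}[Proof of Proposition~\ref{pchaos}]
Let $\xi_n$ be the component of $\xi$ in the $n$th chaos, and let $F'=F_u^q(\cC_p\xi)$. By \eqref{G} and \eqref{DF},
\[
\int_0^T\|D_rF'\|_2^2\,dr\le C\int_0^T\|D_r\cC_p\xi\|_2^2\,dr=C\sum_{n\le p}n\|\xi_n\|_2^2 .
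\]
With \eqref{tail} and \eqref{lip}, we get
\[
\|F_u^q-\cC_pF_u^q\|_2^2\le2\|F_u^q-F'\|_2^2+2\|F'-\cC_pF'\|_2^2\le C\sum_n\min\Big(1,\frac n{p+1}\Big)\|\xi_n\|_2^2=C\omega_p .
\]
The second part follows from \eqref{tail} and Lemma~\ref{high}.
\end{proof}

\subsection{Error due to the truncation of the basis}
\begin{prop}\label{pbasis}
We have $\sup_{q,u}\|F_u^q-\cC^NF_u^q\|_2^2\le C\chi_N$. Under $\mathbf H_\beta$, this quantity is at most $CN^{-2\beta}$.
\end{prop}
\begin{proof}
\emph{General case.} By \eqref{lip}, it suffices to prove the bound $C/N$ when $\xi=\cC^N\xi$. Let $\mathsf b_i$ be the Brownian bridge of $B$ on $[t_{i-1},t_i]$. The variables $G_1,\dots,G_N,\mathsf b_1,\dots,\mathsf b_N$ are independent.

We claim that, for every $i$, the restriction of $\Theta^q$ to $(t_{i-1},t_i]$ is a function of $(G_1,\dots,G_i,\mathsf b_i)$. This is clear for $q=0$. If it holds for $q$, then $F^q_{t_{i-1}}$ is a function of $G_1,\dots,G_{i-1}$ and of the increments of $B$ after $t_{i-1}$. After $t_{i-1}$, the process $\cM(F^q_{t_{i-1}})$ is thus adapted to the filtration generated by these variables and increments. Formula \eqref{restart} with $u=t_{i-1}$ gives the claim for $q+1$.

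Now write $F_u^q=\xi+\sum_iA_i$ with $A_i=\int_{t_{i-1}}^{t_i}\ind_{s>u}\,g_s^q\,ds$. By the claim, the $A_i$ are conditionally independent given $G_1,\dots,G_N$. Hence
\[
\|F_u^q-\cC^NF_u^q\|_2^2=\sum_i\|A_i-\cC^NA_i\|_2^2\le h\,\E\int_0^T|g_s^q|^2ds\le Ch .
\]

\emph{Case of $\mathbf H_\beta$.} Put $\gamma(r)=\cG^q(D_r\xi)$. By \eqref{G}, $\gamma$ is bounded and $\beta$-H\"older with values in $\mathbb L=L^2(\Omega\times[0,T])$, uniformly in $q$. Let $\Psi_i$ be the right-hand side of \eqref{DF} at $r=t_i$. For $r\in(t_{i-1},t_i]$,
\[
D_rF_u^q-\Psi_i=(D_r\xi-D_{t_i}\xi)+\int_{r\vee u}^T\big(\gamma_s(r)-\gamma_s(t_i)\big)ds+\int_{r\vee u}^{t_i\vee u}\gamma_s(t_i)\,ds .
\]
The first two terms are $O(h^\beta)$ in $L^2$. The square of the third is at most $h\int_{t_{i-1}}^{t_i}|\gamma_s(t_i)|^2ds$. So \eqref{poinc} gives
\[
\|F_u^q-\cC^NF_u^q\|_2^2\le Ch^{2\beta}+Ch^2\big\|\max_i|\gamma(t_i)|\big\|_{\mathbb L}^2 .
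\]
Bounding the maximum of the squares by their sum makes the last term $O(h)$, which is enough for $\beta\le1/2$. For $\beta>1/2$ we use Kolmogorov's chaining argument. The maximum of the $2^n$ dyadic increments of $\gamma$ of level $n$ has norm at most $C2^{n/2-n\beta}$ in $\mathbb L$. Therefore
\[
\big\|\max_i|\gamma(t_i)|\big\|_{\mathbb L}\le\|\gamma(0)\|_{\mathbb L}+C\sum_{n\ge0}2^{n(1/2-\beta)}\le C,
\]
and the last term is $O(h^2)$.
\end{proof}

\subsection{Error due to the Monte Carlo approximation}
We now propagate all the errors through the iterations. Set
\[
\varepsilon^2=\sup_{q,u}\|F_u^q-\cC_p^NF_u^q\|_2^2+\frac1R,\qquad\sigma^2=\frac{V_{p,N}(\xi)+\Lambda}M .
\]
By \eqref{lip}, $\varepsilon\le C$. We may assume that $\sigma<\infty$.

\begin{prop}\label{pmc}
With independent samples and $M\ge C\Lambda$, we have $\E[\widehat\Theta^q-\Theta^q]^2\le C\lambda^q(\varepsilon^2+\sigma^2)$. If $f$ is bounded, this holds for all $M$, with $K$ in place of $\Lambda$.
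\end{prop}
\begin{proof}
\emph{Step 1: quadrature.} Let $\Xi^q=\sup_t|\int_{(0,t]}g^q\,(d\nu-ds)|$, which is zero if $R=\infty$. For finite $R$ and given $B$, the integrals up to the points $iT/R$ form a martingale, whose last term has second moment at most $(T/R)\int_0^T|g^q_s|^2ds$. The contribution of an incomplete cell is at most the integral of $|g^q|$ over that cell against $d\nu+ds$. The expected sum of the squares of these integrals is at most $4(T/R)\E\int_0^T|g_s^q|^2ds$. Doob's inequality and \eqref{lip} give $\|\Xi^q\|_2^2\le C/R$.

\emph{Step 2: one iteration.} Put
\[
e_j^q=\big\|[\widehat\Theta^q-\Theta^q]_{I_j}\big\|_2,\qquad x_q=\sum_j2^je_j^q,\qquad v_q=\max_j\|P_j^q-\cC_p^N\widehat F_j^q\|_2 .
\]
The process $\widehat Z^q-Z^q$ is independent of $\nu$, and $\nu(I_j)=\tau$. By the Cauchy--Schwarz inequality, $\|\int_{I_j}|\widehat g^{\,q}-g^q|\,d\nu\|_2\le\ell e_j^q$. Since $\cC_p^N$ is a contraction,
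\begin{equation}\label{PF}
\|P_j^q-F_{T_j}^q\|_2\le v_q+\|\widehat F_j^q-F^q_{T_j}\|_2+\varepsilon\le v_q+\ell\sum_{i\ge j}e_i^q+C\varepsilon .
\end{equation}
Subtracting \eqref{exact} from \eqref{scheme} gives $e_j^{q+1}\le\sqrt5\,\|P_j^q-F_{T_j}^q\|_2+\ell e_j^q+C\varepsilon$. As $\sqrt5+1\le4$, \eqref{tri} yields
\begin{equation}\label{x}
x_{q+1}\le8\ell x_q+C(v_q+\varepsilon).
\end{equation}

\emph{Step 3: the variance.} Let $\Sigma=\sum_n\Phi_n^2$, so that $\E\Sigma=K$, and let
\[
b_q=\sum_j\Big\|\Sigma^{1/2}\int_{I_j}|\widehat g^{\,q}|\,d\nu\Big\|_2,\qquad u_q=\frac{V_{p,N}(\xi)^{1/2}+b_q}{\sqrt M}.
\]
The square root of $V_{p,N}$ is a seminorm, and $\E V_{p,N}(X)\le\E(\Sigma X^2)$. Applying \eqref{var} conditionally on the earlier samples, we get $v_q\le u_q$. If $f$ is bounded, then $b_q\le T\|f\|_\infty\sqrt K$, and the result follows from \eqref{x} because $8\ell\le\frac12\sqrt\lambda$.

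In general, set $\cN(P)^2=\int_{[0,T]}|\cM_t(P)|^2\,\nu(dt)$ for $P\in\cP$. By \eqref{scheme},
\[
\int_{I_j}|\widehat g^{\,q+1}|\,d\nu\le\int_{I_j}|f(\cdot,0)|\,d\nu+\ell\,\cN(P_j^q)+\ell\int_{I_j}|\widehat g^{\,q}|\,d\nu .
\]
If $X=\cC_pX$, \eqref{hyper} gives $\E(\Sigma X^2)\le\sum_n\|\Phi_n\|_4^2\|X\|_4^2\le\Lambda\|X\|_2^2$. This applies to the components of $\cM_t(P)$, so $\E(\Sigma\,\cN(P)^2)\le(1+T)\Lambda\|P\|_2^2$. By \eqref{PF}, $\|P_j^q\|_2\le C(1+x_q+v_q)$. Therefore $b_0\le C\sqrt K$ and
\begin{equation}\label{b}
b_{q+1}\le\ell b_q+C\sqrt\Lambda\,(1+x_q+v_q).
\end{equation}

\emph{Step 4: conclusion.} By \eqref{x} and \eqref{b}, there is $C_1\ge1$ such that
\[
x_{q+1}\le8\ell x_q+C_1(u_q+\varepsilon),\qquad u_{q+1}\le\ell u_q+C_1\sigma+C_1\sqrt{\Lambda/M}\,(x_q+u_q).
\]
Suppose that $64C_1^2\sqrt{\Lambda/M}\le1$. Then $y_q=x_q+8C_1u_q$ satisfies $y_0\le C\sigma$ and
\[
y_{q+1}\le(8\ell+\tfrac14)y_q+C(\varepsilon+\sigma)\le\tfrac34\sqrt\lambda\,y_q+C(\varepsilon+\sigma).
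\]
Hence $\|[\widehat\Theta^q-\Theta^q]\|_2\le y_q\le C\lambda^{q/2}(\varepsilon+\sigma)$.
\end{proof}

\begin{rem}
The factor $9^p$ and the quantity $V_{p,N}(\xi)$ can be removed by the sampling of Cohen and Migliorati \cite{CM}. Draw the samples with density $\Sigma/K$ and give them weights $K/\Sigma$. The estimator of $\cC_p^NX$ is still unbiased, with mean square error at most $K\|X\|_2^2/M$. So $v_q\le C\sqrt{K/M}\,(1+x_q)$. By \eqref{x}, Theorem~\ref{main} then holds for $M\ge CK$ with the Monte Carlo term $K/M$, for every $\xi\in L^2$.
\end{rem}

\section{Examples}\label{s5}
In this section $d=1$ and the samples are independent.

\subsection{Optimality of the rates}
The bound \eqref{picard} is sharp up to the value of $C$ \cite[Theorem 1.1]{HKN}. For the other terms take $T=1$. If $f=0$, then $\widehat Y_T^q=\cC_p^{N,M}\xi$, so
\[
\cE\ge\max\big(\|\xi-\cC_p\xi\|_2^2,\|\xi-\cC^N\xi\|_2^2\big)+V_{p,N}(\xi)/M .
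\]
\begin{itemize}
\item If $\|\xi-\cC_p\xi\|_2^2\asymp p^{-s}$ with $0<s<1$, then $\omega_p\asymp p^{-s}$.
\item The variables $\xi=(2p)^{-k/2}\cos(\sqrt{2p}\,B_1)$ satisfy $\mathbf S_k$ uniformly in $p$. For even $n$, the component of the cosine in the $n$th chaos has squared norm $e^{-2p}(2p)^n/n!$. Hence $\|\xi-\cC_p\xi\|_2^2\sim\frac12(2p)^{-k}$.
\item The variables $\xi=N^{-\beta}\int_0^1\sin(2\pi Nt)\,dB_t$ satisfy $\mathbf H_\beta$ uniformly in $N$, and $\|\xi-\cC^N\xi\|_2^2=\frac12N^{-2\beta}$.
\item For $\xi=1$ we have $V_{p,N}(\xi)=K-1$.
\end{itemize}
The term $1/N$ in $\chi_N$ is also necessary. Let $f(t,y,z)=z$ and $\xi=(2N)^{-1/2}\sum_i(G_i^2-1)$, so that $\|\xi\|_2=1$ and $\xi=\cC^N\xi$. Girsanov's theorem gives $Z_t=\sqrt{2N}(B_t-B_{t_{i-1}}+t_i-t)$ on $(t_{i-1},t_i]$. On the other hand, $\int_0^1\widehat Z^qdB$ belongs to $\cP$, so its first chaos has a step function as kernel. Comparing the first chaos of the two integrals gives $\cE\ge2N\cdot Nh^3/12=1/(6N)$, for all $q,p,M,R$.

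We do not claim that the term $1/R$ or the factor $9^p$ is optimal.

\subsection{Nonlinear driver and smooth terminal condition: instability}
Let $J=1$ and $R=\infty$, as in \cite[Theorem 4.6]{BL}. For $m\ge2$, let $\tn X_m$ be the sum over $0\le l\le m$ of the supremum norm and the Lipschitz constant of the map $\br\in[0,T]^l\mapsto D_\br X\in L^m$. We call $X$ \emph{smooth} if all these norms are finite. Such a variable satisfies all the hypotheses made on $\xi$ in \cite{BL}, with $\beta=1$.

Suppose that $\xi$ is smooth and that $f$ is bounded with all its derivatives. Theorem~\ref{main} gives, for every $k$,
\[
\limsup_{N\to\infty}\limsup_{M\to\infty}\cE(q,p,N,M)\le C_k^q/q!+C_k\lambda^qp^{-k},
\]
where $\lambda$ does not depend on $k$. So the left-hand side tends to $0$ if $q\to\infty$ with $q=O(\log p)$. This range is optimal.

\begin{theorem}\label{unstable}
Let $T=2$ and $f(t,y,z)=18\rho(t)\sin y$, where $\rho$ is $C^\infty$, zero on $[0,1]$, positive on $(1,2]$, and has integral $1$. There is $c>0$ with the following property. For every function $Q$ with $Q(p)/\log p\to\infty$, there exist a smooth $\xi$ and integers $q_m,p_m\to\infty$, with $q_m\le Q(p_m)$, such that for all $m$
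\[
\liminf_{N\to\infty}\liminf_{M\to\infty}\cE(q_m,p_m,N,M)\ge c .
\]
\end{theorem}
In particular, for $J=1$ the factor $\lambda^q$ in \eqref{bound} cannot be replaced by a subexponential sequence $s(q)$. Indeed, one could then choose $Q$ as above with $\max_{q\le Q(p)}s(q)\le\sqrt p$ for large $p$.

The reason is that the part of the driver kept by $\cC_p$ is integrated backward in time, whereas the discarded part is integrated forward. The nonlinearity couples the two parts at the last chaos, however large $p$ is.

Put $a=18$, $e_i(t)=\sqrt2\sin(i\pi t)\ind_{[0,1]}(t)$ and $X_i=\int_0^Te_i\,dB$. The $X_i$ are independent standard Gaussian variables. All our terminal conditions will be $\cF_1$-measurable. Fix $q$ and $p$, and let $M\to\infty$ and then $N\to\infty$. Since $f$ is bounded and $\cC^N$ tends to the identity, \eqref{var} and induction on $q$ show that the scheme converges in $L^2$ to the one with $\cC_p$ in place of $\cC_p^{N,M}$. On $[1,2]$, the first component of this limit is $\cF_1$-measurable. In the time $u=\int_1^t\rho(s)\,ds$, it is given by $y^0=0$ and
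\begin{equation}\label{y}
y^{q+1}=\cC_p\xi+\mathcal L(\sin y^q),\qquad\mathcal L(g)_u=a\,\cC_p\int_0^1g_v\,dv-a\int_0^ug_v\,dv .
\end{equation}
Since $\mathcal L(g)_u=a\,\cC_p\int_u^1g_v\,dv-a(I-\cC_p)\int_0^ug_v\,dv$, the operator $\mathcal L$ has norm at most $a$ for $\|g\|_*=\sup_u\|g_u\|_2$. It suffices to bound from below
\[
\Delta_{q,p}(\xi)=\|y_0^q-Y_1\|_2,
\]
which is a continuous function of $\xi\in L^2(\cF_1)$.

Let $\xi_*=\pi\ind_{X_1<0}$ and $S=\cos\xi_*$, so that $S=\pm1$ with equal probabilities. For $\zeta\in L^2(\cF_1)$, the exact Picard's iterations with terminal condition $\zeta$ are $x^0=0$ and $x_u^{q+1}=\zeta+a\int_u^1\sin x_v^q\,dv$. We associate with them the linear recursion $w^0=0$,
\begin{equation}\label{w}
w_u^{q+1}=c_{q+1}-a\int_0^u\cos(x_v^q)\,w_v^q\,dv,\qquad c_{q+1}=1+a\,\E\int_0^1\cos(x_v^q)\,w_v^q\,dv .
\end{equation}

\begin{lemma}\label{linear}
There is $\eta_0>0$ such that $\sup_q6^{-q}|c_q|=\infty$ whenever $\|\zeta-\xi_*\|_1\le\eta_0$.
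\end{lemma}
\begin{proof}
Let $\eta=\|\zeta-\xi_*\|_1$. We have $x^1=\zeta$ and $|\sin x|\le|x-\xi_*|$. By induction, $|x_u^q-\xi_*|\le e^{a(1-u)}|\zeta-\xi_*|$ for $q\ge1$. Iterating \eqref{w} gives
\begin{equation}\label{unroll}
w_u^q=\sum_{j=0}^{q-1}(-a)^jc_{q-j}\int_{u>v_1>\dots>v_j>0}\ \prod_{i=1}^j\cos(x_{v_i}^{q-i})\,dv .
\end{equation}
The expectation of the product differs from $\E S^j$ by at most $je^a\eta$. Moreover $\E w_1^q=1$ for $q\ge1$. With the convention $c_i=0$ for $i\le0$, we obtain for $q\ge1$
\[
\sum_{j\text{ even}}\frac{a^j}{j!}\,c_{q-j}=1+r_q,\qquad|r_q|\le e^a\eta\sum_j\frac{ja^j}{j!}\,|c_{q-j}| .
\]
Suppose that $c_q=O(6^q)$. Then $c(\mu)=\sum_{q\ge1}c_q\mu^q$ and $r(\mu)=\sum_{q\ge1}r_q\mu^q$ converge for $|\mu|<1/6$, and
\begin{equation}\label{cosh}
\cosh(a\mu)\,c(\mu)=\frac\mu{1-\mu}+r(\mu).
\end{equation}
Let $\|c\|^2=\sum_q9^{-2q}|c_q|^2$, which is the mean of $|c(\mu)|^2$ on the circle $|\mu|=1/9$. Young's convolution inequality gives $\|r\|\le2e^{a+2}\eta\|c\|$. Let $m_0=\min_{|z|=2}|\cosh z|>0$. By \eqref{cosh}, $m_0\|c\|\le1/8+\|r\|$. For small $\eta$ it follows that $\|r\|\le C\eta$, with an absolute constant.

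Now $\cosh(a\mu)$ vanishes at $\mu_0=\mathrm i\pi/36$, and $9|\mu_0|=\pi/4<1$. So \eqref{cosh} and the Cauchy--Schwarz inequality give
\[
\Big|\frac{\mu_0}{1-\mu_0}\Big|=|r(\mu_0)|\le(1-\pi^2/16)^{-1/2}\|r\|\le C\eta .
\]
This is impossible if $\eta$ is small enough.
\end{proof}

To excite this growing mode, we need an element of the $p$th chaos whose moments stay bounded as $p$ increases.

\begin{lemma}\label{W}
For all $n$ and $p$, the $p$th chaos contains a function $W$ of $X_{n+1},\dots,X_{n+p^3}$ such that $\|W\|_2=1$, $\E W^4\le3e^2$ and $\tn W_m\le C(m,n)\,p^{3m+3}$ for all $m$.
\end{lemma}
\begin{proof}
Arrange these variables into $p$ matrices $A_1,\dots,A_p$ of size $p\times p$, and put $W=p^{-(p-1)/2}(A_p\cdots A_1)_{11}$. This is a combination of products of $p$ distinct variables, so it lies in the $p$th chaos. For a fixed vector $v$, $A_iv$ has law $\mathcal N(0,|v|^2I_p)$. Hence $W^2$ is distributed as the product of a $\chi^2_1$ variable and $p-1$ variables $\chi_p^2/p$, all independent. Thus
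\[
\E W^{2j}=(2j-1)!!\prod_{l<j}(1+2l/p)^{p-1}\le(2j-1)!!\,e^{j(j-1)} .
\]
Since $W$ is affine in each variable, all its partial derivatives have $L^m$ norm at most $\|W\|_m$. For $\br\in[0,T]^l$, $D_\br W$ is a sum of at most $p^{3l}$ terms $\partial_{i_1}\cdots\partial_{i_l}W\,e_{i_1}(r_1)\cdots e_{i_l}(r_l)$. Each $e_i$ which occurs is bounded by $\sqrt2$ and has Lipschitz constant at most $\sqrt2\pi(n+p^3)$. The last bound follows.
\end{proof}

We pass from linear to nonlinear instability by means of an approximate solution, as Grenier \cite{G} does in fluid mechanics. A first order expansion is enough here, because $6^2>a$.

\begin{lemma}\label{perturb}
There is an absolute constant $\delta>0$ with the following property. Let $\zeta$ be smooth and $\sigma(X_1,\dots,X_n)$-measurable, with $\|\zeta-\xi_*\|_1\le\eta_0$. Let $m\ge2$ and $\gamma>0$. There exist $q,p\ge m$ with $q\le Q(p)$, and a smooth $\zeta'$ depending on finitely many $X_i$, such that $\tn{\zeta'-\zeta}_m\le\gamma$ and $\Delta_{q,p}(\zeta')>\delta/3$.
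\end{lemma}
\begin{proof}
By Lemma~\ref{linear}, there are infinitely many $q$ such that $|c_i|\le6^{i-q}|c_q|$ for all $i\le q$. We let $q\to\infty$ along these values. Since $c_1=1$, we have $|c_q|\ge6^{q-1}$. By \eqref{unroll},
\begin{equation}\label{wb}
|w_u^i|\le e^3\,6^{i-q}|c_q|,\qquad i\le q.
\end{equation}
Take $p=\lceil2^{q/(3m+3)}\rceil$, $\epsilon=\delta/|c_q|$ and $\zeta'=\zeta+\epsilon W$, with $W$ given by Lemma~\ref{W}. Then $\tn{\zeta'-\zeta}_m\le C3^{-q}$. Also $q\le(3m+3)\log_2p\le Q(p)$ for large $q$.

Let $y^i$ be given by \eqref{y} with $\xi=\zeta'$, and put $\widetilde y^{\,i}=x^i+\epsilon w^iW$. If $U$ is a square integrable function of $X_1,\dots,X_n$, its component in the $k$th chaos, multiplied by $W$, lies in the chaos of order $k+p$. Hence $\cC_p(UW)=\E(U)\,W$. Write
\[
\sin\widetilde y^{\,i}=\sin x^i+\epsilon\cos(x^i)\,w^iW+\psi^i,\qquad|\psi^i|\le\tfrac12(\epsilon w^iW)^2 .
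\]
Then \eqref{w} gives
\[
\cC_p\zeta'+\mathcal L(\sin\widetilde y^{\,i})=\widetilde y^{\,i+1}-(I-\cC_p)F_0^i(\zeta)+\mathcal L(\psi^i).
\]
By \eqref{wb} and the bound on $\E W^4$, $\|\mathcal L(\psi^i)\|_*\le C_0\delta^2\,36^{i-q}$ for $i\le q$, where $C_0$ is absolute. Let $s_p=\sup_i\|(I-\cC_p)F_0^i(\zeta)\|_2$. Since $y\mapsto\mathcal L(\sin y)$ is $18$-Lipschitz and $y^0=\widetilde y^{\,0}$,
\[
\|y^q-\widetilde y^{\,q}\|_*\le\sum_{i<q}18^{q-1-i}\big(s_p+C_0\delta^2\,36^{i-q}\big)\le18^qs_p+C_0\delta^2 .
\]
By Proposition~\ref{pchaos}, $s_p$ decreases faster than any power of $p$, whereas $18^q$ is bounded by a fixed power of $p$. So $18^qs_p\to0$.

Finally, $\|\widetilde y_0^{\,q}-x_0^q\|_2=\epsilon|c_q|=\delta$, and $\|x_0^q-Y_1(\zeta')\|_2\to0$ by \eqref{picard} and because $\epsilon\to0$. Therefore $\Delta_{q,p}(\zeta')\ge\delta-C_0\delta^2-o(1)$. We take $\delta=1/(2C_0)$ and $q$ large.
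\end{proof}

\begin{proof}[Proof of Theorem~\ref{unstable}]
Let $\zeta_1=\pi/(1+e^{sX_1})$, with $s$ so large that $\|\zeta_1-\xi_*\|_1\le\eta_0/2$. For $m\ge2$, apply Lemma~\ref{perturb} to $\zeta_{m-1}$, with $\gamma\le2^{-m}\eta_0$, to obtain $q_m$, $p_m$ and $\zeta_m$. Then $\|\zeta_m-\xi_*\|_1\le\eta_0$ for all $m$. By continuity, we can take $\gamma$ so small that the inequalities $\Delta_{q_i,p_i}>\delta/3$, $2\le i<m$, still hold at $\zeta_m$.

The sequence $(\zeta_m)$ is Cauchy for each of the norms $\tn\cdot_k$. Since $D$ is closed, it has a smooth limit $\xi$, and $\Delta_{q_m,p_m}(\xi)\ge\delta/3$ for all $m\ge2$. The theorem holds with $c=\delta^2/9$.
\end{proof}

\begin{rem}
With a path-dependent generator, the iterations can diverge for every fixed $p$. Take $f=a\rho(t)Sy$, now with any $a>\pi/2$, and $\xi=e^{X_2}$. The coefficient in $y^q$ of the $p$th Hermite polynomial of $X_2$ is a nonzero multiple of the solution of \eqref{w} with $S$ in place of $\cos x^q$. Then \eqref{cosh} holds near $0$ with $r=0$, and $c(\mu)$ has radius of convergence $\pi/(2a)<1$. Hence $\sup_q\|y_0^q\|_2=\infty$.
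\end{rem}

\noindent\textit{Conclusion.} The chaos method converges under the conditions of Pardoux and Peng, at rates which can be read from the terminal condition. In its original form it has to be stopped early. With a fixed number of restarts it is stable uniformly in the number of iterations. Our upper bounds are restricted to deterministic generators. For such a generator, $J=1$ and large $T$, we have not decided whether the error vanishes when $q\to\infty$ first and $p\to\infty$ afterwards.

\appendix
\section{Technical results of Section~\ref{s4}}
\subsection{Proof of Lemma~\ref{high}}\label{a1}
Higher derivatives of BSDEs are studied in \cite{I}. In \cite[Lemma 4.10]{BL}, each iteration costs one derivative. We avoid this loss by an induction on the order of the derivative. For $1\le l\le k$ and $m\ge2$, put
\[
\alpha_q(l,m)=\esssup_{\br\in[0,T]^l}\big\|[D_\br\Theta^q]\big\|_m,\qquad\gamma_q(l,m)=\esssup_{\br\in[0,T]^l}\Big\|\int_0^T|D_\br g_s^q|\,ds\Big\|_m .
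\]
We use three relations. First,
\begin{equation}\label{A1}
D_\br\Theta^{q+1}=\cB(D_\br\xi,D_\br g^q)\ \text{ on }[\max\br,T],\qquad D_\br\Theta^{q+1}=0\ \text{ before }\max\br .
\end{equation}
Second, for $l<k$ and $s>\max\br$, the Clark--Ocone formula gives $D_\br Z_s^{q+1}=\E_s(D_sD_\br F_0^q)$. Hence
\begin{equation}\label{A2}
\esssup_{\br,s}\|D_\br\Theta_s^{q+1}\|_m\le\alpha_{q+1}(l,m)+\gamma_q(l+1,m)+C .
\end{equation}
Third, by the chain rule,
\begin{equation}\label{A3}
|D_\br g^q|\le L|D_\br\Theta^q|+\phi^q_\br,\qquad\phi_\br^q=C\sum_\varpi\prod_{b\in\varpi}|D_{\br_b}\Theta^q| ,
\end{equation}
where $\varpi$ runs over the partitions of $\{1,\dots,l\}$ into at least two sets and $\br_b=(r_i)_{i\in b}$.

These differentiations are justified by induction on $q$. Suppose that $g^q\in L^2(0,T;\D^{k,2})$ and that all the $\gamma_q(l,m)$ are finite, which is clear for $q=0$. Then $\Theta^{q+1}\in L^2(0,T;\D^{k,2})$, and \eqref{A1} and \eqref{A2} hold with finite bounds. So the derivatives of $\Theta_s^{q+1}$ of orders $1,\dots,k-1$ have all their moments bounded in $s$. In the chain rule, the derivative of order $k$ occurs linearly, with a bounded coefficient. The assumption therefore holds for $q+1$.

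We now prove by induction on $l$ that $\sup_q(\alpha_q(l,m)+\gamma_q(l,m))<\infty$ for all $m$. Assume this for all orders less than $l$. We claim that $\|\int_0^T\phi_\br^q\,ds\|_m\le C$, uniformly in $q$ and $\br$. For $l=1$ or $q=0$ we have $\phi^q_\br=0$. Otherwise there are two kinds of terms.
\begin{itemize}
\item If $\varpi=\{b,b'\}$, the integral of the product is at most $(1+T)[D_{\br_b}\Theta^q][D_{\br_{b'}}\Theta^q]$. Its norm is at most $(1+T)\,\alpha_q(|b|,2m)\,\alpha_q(|b'|,2m)$, and $|b|,|b'|<l$.
\item If $\varpi$ has at least three sets, each of them has at most $l-2$ elements. We use H\"older's inequality for fixed $s$, and then \eqref{A2}. Only orders at most $l-1$ occur on its right-hand side.
\end{itemize}
This proves the claim. By \eqref{A1}, \eqref{A3} and Lemma~\ref{apriori}, $\sup_q\alpha_q(l,m)<\infty$. Then \eqref{A3} gives $\sup_q\gamma_q(l,m)<\infty$, which completes the induction. The lemma follows from \eqref{lip} and from $\|D_\br F_u^q\|_2\le\|D_\br\xi\|_2+\gamma_q(l,2)$.\qed

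\subsection{Proof of Theorem~\ref{single}}\label{a2}
As in the analysis of least squares in \cite{CDL}, we control an empirical Gram matrix. Let $|P|_\cP$ be the Euclidean norm of the coefficients of $P\in\cP$, and let $|X|_M^2=M^{-1}\sum_mX(B^m,\nu^m)^2$. Put $\kappa^2=e^2(2+T)$ and
\[
\mathcal A=\big\{\,|P|_M^2+|\cN(P)|_M^2\le\kappa^2|P|_\cP^2\ \text{ for all }P\in\cP\,\big\}.
\]

\emph{Step 1: the probability of $\mathcal A$.} We use the following consequence of \cite[Theorem 1.1]{Tr}. If $A_1,\dots,A_M$ are independent positive semidefinite $K\times K$ matrices of norm at most $\Gamma$, then
\[
\PP\Big(\Big\|\sum_mA_m\Big\|\ge x\Big)\le Ke^{-x/\Gamma}\qquad\text{for }x\ge e^2\Big\|\sum_m\E A_m\Big\| .
\]
Let $A=A(B,\nu)$ be the matrix of the quadratic form $P\mapsto P^2+\cN(P)^2$. Then $\|\E A\|\le2+T$. By \eqref{zphi}, $\int\|\cM_t(\Phi_n)\|_2^2\,\nu(dt)\le T+p$. Minkowski's inequality and \eqref{hyper}, applied given $\nu$, yield $\|\operatorname{tr}A\|_r\le(2r)^p(1+T+p)K$ for $r\ge1$.

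Take $r=2\log M$ and $\Gamma=e(2r)^p(1+T+p)K$. Markov's inequality gives $\PP(\operatorname{tr}A>\Gamma)\le M^{-2}$. The assumption on $M$ ensures that $M\ge\Gamma\log M$ and $M\ge K$. Applying the matrix inequality to the $M$ copies of $A\ind_{\operatorname{tr}A\le\Gamma}$, we get
\[
\PP(\mathcal A^c)\le M^{-1}+Ke^{-\kappa^2M/\Gamma}\le2/M .
\]

\emph{Step 2: the scheme with exact coefficients.} Let $\bar\Theta^q,\bar g^q,\bar F_j^q,\bar P_j^q$ be given by \eqref{scheme} with $\cC_p^N$ in place of $\cC_p^{N,M}$. Inequalities \eqref{x} and \eqref{b} hold for this scheme with $v_q=0$. They give
\begin{equation}\label{bar}
\E[\bar\Theta^q-\Theta^q]^2\le C\lambda^q\varepsilon^2,\qquad V_{p,N}(\bar F_j^q)\le C\lambda^q\big(V_{p,N}(\xi)+\Lambda\big),
\end{equation}
with $K$ in place of $\Lambda$ if $f$ is bounded. Let $\eta_j^q=|(\cC_p^{N,M}-\cC_p^N)\bar F_j^q|_\cP$. Since $\bar F_j^q$ does not depend on the sample, \eqref{var} gives $\|\eta_j^q\|_2\le C\lambda^{q/2}\sigma$.

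\emph{Step 3: stability on $\mathcal A$.} Let $a_j^q=\int_{I_j}|\widehat g^{\,q}-\bar g^q|\,d\nu$ and $\delta_j^q=P_j^q-\bar P_j^q$. We have $a_j^0=0$ and, pathwise,
\begin{equation}\label{path}
a_j^{q+1}\le\ell\,\cN(\delta_j^q)+\ell a_j^q,\qquad[\widehat\Theta^{q+1}-\bar\Theta^{q+1}]_{I_j}\le[\cM(\delta_j^q)]+a_j^q .
\end{equation}
The scalar product of $\cC_p^{N,M}X$ with $P\in\cP$ is the empirical mean of $XP$. So $|\cC_p^{N,M}X|_\cP\le\kappa|X|_M$ on $\mathcal A$, for every $X$, even one which depends on the sample. On $\mathcal A$ we thus have
\[
|\delta_j^q|_\cP\le\kappa\sum_{i\ge j}|a_i^q|_M+\eta_j^q,\qquad|a_j^{q+1}|_M\le(1+\kappa^2)\ell\sum_{i\ge j}|a_i^q|_M+\kappa\ell\,\eta_j^q .
\]
We multiply by $\ind_{\mathcal A}$, take $L^2$ norms and apply \eqref{tri}. Since $2(1+\kappa^2)\ell\le16(3+T)\ell\le\frac12\bar\lambda^{1/2}$ and $\lambda\le\bar\lambda$, we obtain
\[
\big\|\ind_{\mathcal A}|\delta_j^q|_\cP\big\|_2\le C\bar\lambda^{q/2}\sigma .
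\]
Finally we use \eqref{path} at the independent pair $(B,\nu)$. The first inequality gives $\|\ind_{\mathcal A}a_j^q\|_2\le C\bar\lambda^{q/2}\sigma$ by induction. The second then gives $\E(\ind_{\mathcal A}[\widehat\Theta^q-\bar\Theta^q]^2)\le C\bar\lambda^q\sigma^2$. Together with \eqref{bar}, \eqref{picard} and Propositions~\ref{pchaos} and~\ref{pbasis}, this proves the theorem.\qed

\end{document}
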